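\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,hmarginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm i}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gap}{\mathrm{gap}}
\DeclareMathOperator{\Tr}{Tr}
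\DeclareMathOperator{\pf}{Pf}
\renewcommand{\Re}{\operatorname{Re}}

\title[Smallest gaps for complex symmetric and self-dual matrices]
{Smallest gaps between eigenvalues of complex symmetric and self-dual Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limiting law of the smallest eigenvalue gaps, over the whole spectrum, for $n\times n$ Gaussian matrices that are complex symmetric or complex self-dual. The gaps have order $(n^3\log n)^{-1/4}$ in the first case and $n^{-3/4}$ in the second. After rescaling, they converge to an explicit Poisson process.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The closest pair of eigenvalues of a random matrix tests level repulsion at distances far below the typical spacing. For Hermitian matrices, each of Dyson's three symmetry classes has its own answer. When the spectrum has width of order one, the smallest gap has order $n^{-3/2}$, $n^{-4/3}$ and $n^{-6/5}$ in the Gaussian orthogonal, unitary and symplectic ensembles, respectively, and the rescaled gaps are asymptotically Poisson. The unitary case is due to Vinson \cite{V} and to Ben Arous and Bourgade \cite{BB}, who built on work of Soshnikov \cite{So}. Feng, Tian and Wei treated the orthogonal case \cite{FTW}, and Feng, Li and Yao the symplectic case \cite{FLY}. Bourgade extended the orthogonal and unitary results to Wigner matrices with smooth entries \cite{B}.

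For eigenvalues in the plane, Shi and Jiang obtained a Poisson limit at scale $n^{-3/4}$ for the complex Ginibre ensemble \cite{SJ}. Lopatto and Meeker found the same limit for the non-real bulk eigenvalues of the real Ginibre ensemble \cite{LM}, and Charlier studied the smallest gaps of planar Coulomb gases at the determinantal temperature \cite{Ch}. Locally, these models all have the statistics of the complex Ginibre ensemble.

Non-Hermitian matrices are expected to have a threefold way of their own. Hamazaki, Kawabata, Kura and Ueda conjectured that there are exactly three types of bulk statistics \cite{HKKU}. They are represented by complex Ginibre matrices (class A), complex symmetric matrices (class $\mathrm{AI}^\dagger$) and complex self-dual matrices (class $\mathrm{AII}^\dagger$). In the last two classes, computations for matrices with two distinct eigenvalues give spacing densities that vanish like $s^3\log(1/s)$ and $s^3$, respectively \cite{HKKU,JPP}.

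No determinantal or Pfaffian formula is known for the eigenvalues in these two classes, and results for large matrices are recent. Averages of characteristic polynomials were computed by Akemann, Ayg\"un, Kieburg and P\"a{\ss}ler \cite{AAKP} and by Forrester \cite{F24}. Akemann, Fyodorov and Savin found the mean density in class $\mathrm{AI}^\dagger$ \cite{AFS}, and remarked that the repulsion there may carry a logarithmic correction. Xiao, Chen and Ryu expressed the joint eigenvalue densities through scattering states of the Calogero model \cite{XCR}. Using nonlinear $\sigma$-models, Chen, Xiao, Liu and Ryu derived limiting bulk pair correlations that vanish like $r^2\log(1/r)$ and $r^2$ at distance $r\to0$ \cite{CXLR}.

A limiting pair correlation does not determine the smallest gaps. These gaps are shorter than the mean spacing by a power of $n$, and their law depends on correlations of every order among pairs that lie far apart. To our knowledge, neither the order nor the law of the smallest gap has been established in class $\mathrm{AI}^\dagger$ or class $\mathrm{AII}^\dagger$. We determine both, for the Gaussian ensembles of both classes. Together with \cite{SJ}, this solves the smallest gap problem for the three Gaussian representatives of the non-Hermitian threefold way.

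\subsection{Main Result}
We treat the two ensembles together. Fix $d\in\{1,2\}$, and put $\beta=d^2$ and $\eps=(-1)^{d-1}$. For a multiple $\ell$ of $d$, let
\[
\cS_\ell=\{X\in\C^{\ell\times\ell}:X^T=\eps X\}.
\]
Let $J=1$ if $d=1$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $d=2$, and set $J_\ell=J\oplus\dots\oplus J\in\cS_\ell$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\|\cdot\|_\op$ for the operator norm.

\begin{definition}
A \emph{standard Gaussian} element of $\cS_\ell$ has density $c_\ell e^{-\|X\|^2/2}$ with respect to Lebesgue measure on its independent entries. Here
\[
c_\ell=(2\pi)^{-\ell}\pi^{-\ell(\ell-1)/2}\quad(d=1),\qquad c_\ell=\pi^{-\ell(\ell-1)/2}\quad(d=2).
\]
For a standard Gaussian $X\in\cS_n$, we set $G_n=J_n^{-1}X$ and $W_n=n^{-1/2}G_n$. This is the \emph{complex symmetric ensemble} if $d=1$ and the \emph{complex self-dual ensemble} if $d=2$.
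\end{definition}

Almost surely, $W_n$ has $n/d$ distinct eigenvalues $\zeta_1,\dots,\zeta_{n/d}$, each with a $d$-dimensional eigenspace. Gaps are always measured between distinct eigenvalues, and $n$ is even when $d=2$.

\begin{definition}
Let $\kappa_n=(n^3\log n/4)^{1/4}$ if $d=1$ and $\kappa_n=(n^3/12)^{1/4}$ if $d=2$. The \emph{gap process} is the point process on $\C\times[0,\infty)$ given by
\[
\chi^{(n)}=\sum_{i<j}\delta_{((\zeta_i+\zeta_j)/2,\ \kappa_n|\zeta_i-\zeta_j|)}.
\]
\end{definition}

\begin{theorem}\label{t:main}
Let $\mu(dw,dr)=\pi^{-1}\mathbf 1_{\{|w|<1\}}\,r^3\,dw\,dr$, where $dw$ is area measure. For every $A>0$ and every Borel set $B\subset\C\times[0,A]$, the count $\chi^{(n)}(B)$ converges in distribution to a Poisson variable with mean $\mu(B)$. In particular, $\chi^{(n)}$ converges weakly to the Poisson process with intensity $\mu$.
\end{theorem}

Let $\gap_1\le\gap_2\le\cdots$ be the numbers $|\zeta_i-\zeta_j|$, $i<j$, in increasing order.

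\begin{corollary}\label{c:main}
For fixed $k$, the vector $(\kappa_n^4\,\gap_\ell^4/4)_{\ell\le k}$ converges in distribution to the first $k$ points of a Poisson process of rate one on $[0,\infty)$. In particular, for $x\ge0$,
\begin{align*}
\lim_{n\to\infty}\P\big((n^3\log n)^{1/4}\gap_1>x\big)&=e^{-x^4/16}&&(d=1),\\
\lim_{n\to\infty}\P\big(n^{3/4}\gap_1>x\big)&=e^{-x^4/48}&&(d=2).
\end{align*}
\end{corollary}

\begin{remark}
Let $p$ be the number of distinct eigenvalues. The complex Ginibre ensemble has the same limit with $\kappa_n^4=p^3$ \cite{SJ}. The three classes $\mathrm{AI}^\dagger$, A and $\mathrm{AII}^\dagger$ are thus distinguished by the normalizations
\[
\kappa_n^4=\tfrac14\,p^3\log p,\qquad \kappa_n^4=p^3,\qquad \kappa_n^4=\tfrac23\,p^3 .
\]
\end{remark}

\subsection{Proof Ideas}
Our plan comes from \cite{LM}, which adapts the method of \cite{So,BB,SJ} to Pfaffian correlation functions. There, the negligible blocks of the Pfaffian are discarded, so that distant pairs decouple. A substitute for positivity of the kernel then allows Fischer's inequality to control the remaining configurations, and the Poisson limit follows from factorial moments.

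In our ensembles, the correlation functions turn out to be \emph{averages} of Pfaffians over a Gaussian matrix $R$ of fixed size. We obtain this from a Kac--Rice formula for invariant flags and a duality for characteristic polynomials. The use of Kac--Rice formulas for eigenvectors is due to Fyodorov \cite{Fy} (see also \cite{AFS}), and the pairing of a partial Schur decomposition with a dual integral follows Maltsev and Osman \cite{MO}. For distant pairs, the blocks of $R$ that couple them are small, and the Pfaffian factorizes up to an explicit Gaussian term.

The averaged Pfaffian oscillates and is singular, so the main difficulty is an upper bound that is uniform in the positions of the eigenvalues. We apply Fischer's inequality to a Gram matrix, which is always positive semidefinite. An algebraic identity removes the singularity (Lemma~\ref{l:algebra}), and a volume estimate on a compact group cancels the growth at large distances (Lemma~\ref{l:volume}). What remains, for two eigenvalues of $G_n$ at distance $r$, is
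\[
\int_{\C^{d\times d}}\frac{r^2}{r^2+\|t\|^2}\,e^{-c\|t\|^2}\,dt,
\]
where $t$ is the off-diagonal Schur block of the pair. This has order $r^2$ when $d=2$ and order $r^2\log(1/r)$ when $d=1$, which explains the logarithm in Theorem~\ref{t:main}. The argument uses Gaussian entries throughout, and we do not address other entry distributions.

\subsection{Outline}
Section~\ref{s:prelim} states the formula for the correlation functions and recalls some standard facts. Section~\ref{s:main} derives the theorem from three lemmas, which are proved in Section~\ref{s:lemmas}. The auxiliary results are proved in Section~\ref{s:aux}.

\section{Preliminary Results}\label{s:prelim}

Throughout, $m$ is a fixed positive integer, $n$ is sufficiently large, and
\[
M=dm,\qquad N=n-2M .
\]
The positive constants $C,c$ may change from line to line. They depend only on $m$ and on the parameters fixed in the statement being proved.

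\subsection{A Pfaffian Integral}
Let $K$ be the $2M\times2M$ matrix equal to a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $d=1$, and to the identity if $d=2$. Define
\[
\cR=\{R\in\C^{2M\times2M}:\bar R=KRK^{-1}\}.
\]
These are the quaternionic matrices if $d=1$ and the real matrices if $d=2$. The space $\cR$ has real dimension $4M^2$, and its unitary elements form a compact group $\cG$ of dimension $2M^2+\eps M$. We divide $R$ into blocks $R_{ij}$, $1\le i,j\le m$, of size $2d\times2d$. Each block has $4\beta$ real parameters. We write $\E_R$ for expectation under the density proportional to $e^{-\|R\|^2/2}$ on $\cR$.

For $Y_1,\dots,Y_m\in\cS_\ell$, put $\bY=\bigoplus_i(I_{2d}\otimes Y_i)$ and
\begin{equation}\label{e:pf}
\cP(R;Y_1,\dots,Y_m)=\pm\pf\begin{pmatrix}(K\otimes I_\ell)\bY&\iu KR\otimes I_\ell\\-\iu(KR)^T\otimes I_\ell&(K\otimes I_\ell)\overline{\bY}\end{pmatrix}.
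\end{equation}
The sign is chosen so that $\cP(0;Y)=\prod_i|\det Y_i|^{2d}$.

\begin{lemma}\label{l:pf}
The polynomial $\cP$ has the following properties.
\begin{enumerate}
\item It is multiplicative under direct sums $Y_i\oplus Y_i'$, and
\[
\cP(R;Y)^2=\det\begin{pmatrix}\bY&R\otimes I_\ell\\-R^*\otimes I_\ell&\bY^*\end{pmatrix}.
\]
\item Suppose that $R=\bigoplus_aR_a$ is block diagonal for a partition of $\{1,\dots,m\}$, and that $Y_i=Y^{(a)}$ for all $i$ in the $a$-th class. Then
\[
\cP(R;Y)=\prod_a\det\big(R_aR_a^*\otimes I+I\otimes Y^{(a)}Y^{(a)*}\big)^{1/2}.
\]
\item We have $|\cP(R;Y)|\le\prod_i\det(\|R\|^2+Y_iY_i^*)^d$.
\item If $X'\in\cS_\ell$ is standard Gaussian, then $\E\prod_i|\det(X'-Y_i)|^{2d}=\E_R\,\cP(R;Y)$.
\end{enumerate}
\end{lemma}

Part (4) is a version with sources of the dualities in \cite{AAKP,F24}.

\subsection{Correlation Functions}
Let $\rho_m$ be the $m$-point correlation function of the distinct eigenvalues of $G_n$. That is, $\int f\rho_m$ is the expected sum of $f$ over ordered $m$-tuples of distinct eigenvalues.

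Fix distinct $\lambda_1,\dots,\lambda_m\in\C$. Let $\gamma\in(\C\setminus\{0\})^m$, and let $T$ be an $M\times M$ matrix that is strictly block upper triangular, with blocks $T_{ij}$ of size $d\times d$. Put $D=\bigoplus_i\lambda_iI_d$ and $\Lambda=D+T$. There is a unique block upper unitriangular matrix $L$ with $L\Lambda=DL$. It is determined by
\begin{equation}\label{e:L}
(\lambda_i-\lambda_j)L_{ij}=T_{ij}+\sum_{i<l<j}L_{il}T_{lj},\qquad i<j .
\end{equation}
Define
\[
g=L^T\Big(\bigoplus_i\gamma_iJ\Big)L\in\cS_M,\qquad q=n^{-1/2}g .
\]
Then $g\Lambda=\Lambda^Tg$ and $|\det g|=\prod_i|\gamma_i|^d$. When $\|q\|_\op<1$, put $\hat q=(I-qq^*)^{1/2}$ and
\begin{gather}
y_i=\hat q^{\,T}(\Lambda-\lambda_i)q^{-1}\hat q-\lambda_iq^*\in\cS_M,\label{e:y}\\
\Phi(R)=\cP(R;\lambda_1J_N,\dots,\lambda_mJ_N),\qquad\Psi(R)=\cP(R;y_1,\dots,y_m).\notag
\end{gather}
With $\cN=(N!)^Mn^{2M^2-(d-1)M}$, we define
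\begin{align}
\omega&=\det(I-qq^*)^{(N-\eps)/2}\exp\big(\|q\Lambda\|^2/2-\|T\|^2\big),\label{e:omega}\\
F&=\cN^{-1}e^{-d\sum_i|\lambda_i|^2}\prod_i|\gamma_i|^{2+2\beta(m-1)}\;\E_R\big[\Phi(R)\Psi(R)\big].\label{e:F}
\end{align}
We set $\omega=F=0$ when $\|q\|_\op\ge1$.

\begin{lemma}\label{l:formula}
There are constants $K_{n,m}$, converging to $\pi^{\beta m(m-1)/2}c_M^2$ as $n\to\infty$, such that
\begin{equation}\label{e:formula}
\rho_m(\lambda_1,\dots,\lambda_m)=K_{n,m}\iint\omega F\,d\gamma\,dT .
\end{equation}
\end{lemma}

We always use the version of $\rho_m$ given by \eqref{e:formula}.

\subsection{Spectral Radius and Poisson Convergence}

\begin{proposition}\label{p:radius}
For every $\theta>0$, we have $\P(\max_i|\zeta_i|^2>1+\theta)\to0$.
\end{proposition}

\begin{proof}
We can write $W_n=(H_1+\iu H_2)/\sqrt2$, where $H_1,H_2$ are independent GOE matrices if $d=1$ and independent GSE matrices if $d=2$, with limiting spectrum $[-2,2]$. Schultz proved that the operator norm of any noncommutative polynomial in such matrices converges almost surely to the norm of the same polynomial in two free semicircular elements \cite{Sch}. Hence $\|W_n^p\|_\op\to\|\mathsf c^p\|$ for every $p$, where $\mathsf c$ is a circular element. Since $\mathsf c$ has spectral radius $1$ \cite{HL}, the claim follows from $\max_i|\zeta_i|\le\|W_n^p\|_\op^{1/p}$ with $p$ large.
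\end{proof}

We use two standard facts about Poisson limits. If the $k$-th factorial moments of nonnegative integer variables converge to $u^k$ for every $k$, then the variables converge in distribution to a Poisson variable with mean $u$ \cite[Section 30]{Bi}. If the counts of a sequence of point processes converge in distribution, on every bounded Borel set, to those of a Poisson process with diffuse intensity, then the processes converge weakly \cite[Theorem 4.15]{K}.

\section{Proof of Main Result}\label{s:main}

The theorem rests on two upper bounds and one limit. For $r>0$, define
\begin{align*}
h(r)&=\min\{1,r^2\log(2+1/r)\},& h_0(r)&=r^2\log(1/r)&&\text{if }d=1,\\
h(r)&=\min\{1,r^2\},& h_0(r)&=r^2/12&&\text{if }d=2 .
\end{align*}
The function $h$ is nondecreasing.

\begin{lemma}\label{l:bulk}
Fix $m$ and $\theta\in(0,1)$. If $|\lambda_i|^2\le(1-\theta)n$ for all $i$, then
\[
\rho_m(\lambda_1,\dots,\lambda_m)\le C\prod_{i=1}^{m-1}h(|\lambda_i-\lambda_{i+1}|).
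\]
\end{lemma}

\begin{lemma}\label{l:edge}
If $|\lambda_1-\lambda_2|\le1$ and $z=(\lambda_1+\lambda_2)/2$ satisfies $0.9n\le|z|^2\le1.1n$, then $\rho_2(\lambda_1,\lambda_2)\le Ch(|\lambda_1-\lambda_2|)$.
\end{lemma}

\begin{lemma}\label{l:limit}
Fix distinct points $w_1,\dots,w_k$ in the open unit disk. Let $z_a\in\C$ and $\delta_a\in\C\setminus\{0\}$ depend on $n$, with $z_a/\sqrt n\to w_a$ and $\delta_a\to0$. Put $\lambda_{2a-1}=z_a+\delta_a/2$ and $\lambda_{2a}=z_a-\delta_a/2$. Then
\[
\lim_{n\to\infty}\frac{\rho_{2k}(\lambda_1,\dots,\lambda_{2k})}{\prod_{a=1}^kh_0(|\delta_a|)}=\pi^{-2k}.
\]
\end{lemma}

The rate at which $\delta_a\to0$ is arbitrary. The case $k=1$ confirms the form of the short-distance laws in \cite{HKKU,JPP,CXLR}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $r_n=A\sqrt n/\kappa_n$. The definition of $\kappa_n$ gives, for fixed $k$ and $x\in\C\setminus\{0\}$,
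\begin{equation}\label{e:scales}
r_n^2\,h(kr_n)\le\frac Cn,\qquad\frac{n^2}{\kappa_n^2}\,h_0\Big(\frac{\sqrt n|x|}{\kappa_n}\Big)\to|x|^2 .
\end{equation}

Suppose first that $B\subset\{|w|^2\le1-\theta\}\times[0,A]$ for some $\theta>0$. The $k$-th factorial moment of $\chi^{(n)}(B)$ is the expected number of ordered $k$-tuples of different unordered pairs of eigenvalues, each of which gives a point in $B$. We regard such a tuple as a graph with $k$ edges.

The tuples of disjoint pairs contribute
\[
\frac1{2^k}\int\Big(\frac{n^2}{\kappa_n^2}\Big)^k\rho_{2k}(\lambda)\prod_{a=1}^k\mathbf 1_B(w_a,|x_a|)\,dw_a\,dx_a,
\]
where $\lambda_{2a-1},\lambda_{2a}=\sqrt n\,(w_a\pm x_a/(2\kappa_n))$. By Lemma~\ref{l:bulk} and \eqref{e:scales}, the integrand is uniformly bounded. By Lemma~\ref{l:limit} and \eqref{e:scales}, the factor in front of the indicators converges almost everywhere to $\prod_a|x_a|^2/\pi^2$. Dominated convergence and polar coordinates in $x_a$ show that this contribution tends to $\mu(B)^k$.

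Any other tuple gives one of finitely many graphs, with components of sizes $s_1,\dots,s_p\ge2$ and at least one $s_j\ge3$. The eigenvalues of $G_n$ in one component lie within distance $kr_n$ of each other. We list the vertices component by component and apply Lemma~\ref{l:bulk}. The expected number of such tuples is at most
\[
C\prod_{j=1}^pn\,\big(r_n^2h(kr_n)\big)^{s_j-1}\le C\prod_{j=1}^pn^{2-s_j}\le\frac Cn .
\]
Hence $\chi^{(n)}(B)$ converges to a Poisson variable with mean $\mu(B)$.

Now let $B\subset\C\times[0,A]$ be arbitrary, and let $\theta\le1/10$. Lemma~\ref{l:edge} and \eqref{e:scales} give
\[
\E\,\chi^{(n)}\big(\{1-\theta<|w|^2\le1+\theta\}\times[0,A]\big)\le C\theta,
\]
with $C$ independent of $\theta$. By Proposition~\ref{p:radius}, with probability tending to one there are no points with $|w|^2>1+\theta$. We apply the first case to the part of $B$ where $|w|^2\le1-\theta$, and then let $\theta\to0$. Weak convergence of the process follows from the criterion recalled in Section~\ref{s:prelim}.
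\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Apply Theorem~\ref{t:main} to sets of the form $\C\times B'$. It shows that the points $\kappa_n\gap_\ell$ converge to a Poisson process on $[0,\infty)$ with intensity $r^3\,dr$. The map $r\mapsto r^4/4$ sends this intensity to Lebesgue measure. The limit is simple and has infinitely many points, so its first $k$ points are almost surely continuous functions of the process.
\end{proof}

\section{Proofs of Main Lemmas}\label{s:lemmas}

We first introduce some notation. Put $Z=\bigoplus_i\lambda_iI_{2d}$ and
\[
H=\begin{pmatrix}Z&R\\-R^*&Z^*\end{pmatrix},\qquad
\Delta(R)^2=\sum_{j=1}^{4M}\big(\sigma_j(H)-\sqrt N\big)^2,
\]
where $\sigma_j$ denotes the $j$-th singular value. Lemma~\ref{l:pf}(1) and the unitarity of $J_N$ give $\Phi(R)^2=(\det H)^N$. Since $\|H\|^2/4=\|R\|^2/2+d\sum_i|\lambda_i|^2$, we have
\begin{equation}\label{e:Theta}
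\Theta(R):=(e/N)^{MN}|\Phi(R)|\,e^{-\|R\|^2/2-d\sum_i|\lambda_i|^2}=\exp\Big(-\sum_{j=1}^{4M}\psi(\sigma_j(H))\Big),
\end{equation}
where
\[
\psi(\sigma)=\frac N4\Big(\frac{\sigma^2}N-1-\log\frac{\sigma^2}N\Big)\ge\frac{(\sigma-\sqrt N)^2}4 .
\]
In particular, $\Theta\le e^{-\Delta^2/4}$. Stirling's formula gives
\begin{equation}\label{e:stirling}
c\,\cN\le(N/e)^{MN}n^{2M^2+\eps M/2}\le C\,\cN .
\end{equation}

The next two lemmas are proved in Section~\ref{s:aux}.

\begin{lemma}\label{l:volume}
Fix $\theta\in(0,1)$, and suppose that $|\lambda_i|^2\le(1-\theta)n$ for all $i$. For $\tau\ge1$, the set $\{R\in\cR:\Delta(R)\le\tau\}$ has volume at most
\[
C\tau^Cn^{M^2+\eps M/2}\prod_{i<j}(1+|\lambda_i-\lambda_j|)^{-4\beta}.
\]
\end{lemma}

\begin{lemma}\label{l:algebra}
Let $\tilde y_i=(\Lambda-\lambda_i)g^{-1}$. For all $\lambda$, $\gamma$ and $T$,
\[
\prod_{i=1}^m|\gamma_i|^{2+2\beta(m-1)}\det(I+\tilde y_i^*\tilde y_i)^d\le C(1+\|g\|+\|T\|)^C\prod_{i<j}(1+|\lambda_i-\lambda_j|)^{4\beta}.
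\]
\end{lemma}

\subsection{Proof of Lemma~\ref{l:bulk}}
We bound $\omega$ and $F$ separately, and then integrate.

Write $q=U_1\Sigma U_2$ for a singular value decomposition, with singular values $\sigma_j<1$. Let $p_j$ be the norm of the $j$-th row of $U_2T$, so that $\sum_jp_j^2=\|T\|^2$, and put $\lambda_*=\max_i|\lambda_i|$. For $\alpha\in(1/2,1)$, maximizing over $p_j$ gives
\[
\frac{\|q\Lambda\|^2}2\le\sum_j\frac{\sigma_j^2(\lambda_*+p_j)^2}2\le\alpha\|T\|^2+\sum_j\frac{\sigma_j^2\lambda_*^2}{2-\sigma_j^2/\alpha}.
\]
Choose $\alpha$ so that $(1-\theta)/(2-x/\alpha)\le(1-\theta/2)/(2-x)$ for $x\in[0,1]$. Since $x/(2-x)\le-\frac12\log(1-x)$, the last sum is at most $-(1-\theta/2)\frac n2\log\det(I-qq^*)$. Therefore
\begin{equation}\label{e:omegabound}
\omega\le e^{-(1-\alpha)\|T\|^2}\det(I-qq^*)^{\theta n/8}\le e^{-c\|T\|^2-c\|g\|^2}.
\end{equation}

By \eqref{e:y}, we have $\sigma_j(y_i/\sqrt n)\le\sigma_j(\tilde y_i)+1$. Also $\|R\|\le\|H\|\le C\sqrt n\,(1+\Delta(R))$. Lemma~\ref{l:pf}(3) then gives
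\[
|\Psi(R)|\le Cn^{M^2}(1+\Delta(R))^{2M^2}\prod_i\det(I+\tilde y_i^*\tilde y_i)^d .
\]
We combine this with \eqref{e:Theta}, \eqref{e:stirling} and Lemmas~\ref{l:volume} and~\ref{l:algebra}, and sum over the shells $\{j\le\Delta<j+1\}$. The two products over $i<j$ cancel. We find that for every $\tau\ge0$, the part of \eqref{e:F} coming from $\{\Delta(R)\ge\tau\}$ has modulus at most
\begin{equation}\label{e:Fbound}
Ce^{-c\tau^2}(1+\|g\|+\|T\|)^C .
\end{equation}
Taking $\tau=0$ and using \eqref{e:omegabound}, we obtain
\begin{equation}\label{e:product}
|\omega F|\le Ce^{-c\|T\|^2-c\|g\|^2}.
\end{equation}

It remains to show that, with $r_i=|\lambda_i-\lambda_{i+1}|$,
\begin{equation}\label{e:chain}
\iint e^{-c\|T\|^2-c\|g\|^2}\,d\gamma\,dT\le C\prod_{i=1}^{m-1}h(r_i).
\end{equation}
The $d\times d$ blocks $g_{ii}$ and $g_{i,i+1}$ equal $\gamma_iJ$ and $\gamma_iJL_{i,i+1}$, respectively, plus terms that involve only $\gamma_1,\dots,\gamma_{i-1}$. We keep only these blocks in $\|g\|^2$ and integrate over $\gamma_m,\dots,\gamma_1$ in this order. By \eqref{e:L}, the integral over $\gamma_i$, for $i<m$, is at most
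\[
\frac C{1+\|L_{i,i+1}\|^2}=\frac{Cr_i^2}{r_i^2+\|T_{i,i+1}\|^2}.
\]
Integrating this against $e^{-c\|T_{i,i+1}\|^2}$ over $\C^{d\times d}$ gives at most $Ch(r_i)$. This proves \eqref{e:chain}, and hence the lemma. \qed

\subsection{Proof of Lemma~\ref{l:edge}}
Here $m=2$ and $M=2d$. We repeat the previous argument while tracking the distance to the edge. Put
\[
x=|z|^2/n,\qquad s=\sqrt n\,(x-1)_+,\qquad\eta^2=\max\{1-x,n^{-1/2}\}.
\]

We start with $\omega$. Let $P=q^*q$ and $P_0=P-(\Tr P/M)I$. The matrix $P$ has two nonnegative eigenvalues, each repeated $d$ times. Hence
\[
\|P\|^2=\|P_0\|^2+(\Tr P)^2/M,\qquad\|P_0\|^2\le(\Tr P)^2/M .
\]
Write $\Lambda=z+D_1+T$, where $D_1$ is diagonal and $\|D_1\|\le1$. Since $T$ is strictly upper triangular, $|\Tr PT|\le\|T\|\,\|P_0\|/\sqrt2$. Using $\|q\|_\op<1$ and $|z|^2\le1.1n$, we get
\begin{align*}
\frac{\|q\Lambda\|^2}2&\le\frac{|z|^2}2\Tr P+|z|\Tr P+\frac{|z|\,\|T\|\,\|P_0\|}{\sqrt2}+\frac{1+\|T\|^2}2\\
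&\le\frac{|z|^2}2\Tr P+|z|\Tr P+0.344\,n\|P_0\|^2+0.9\|T\|^2+\frac12 .
\end{align*}
We also have $\log\det(I-P)\le-\Tr P-\|P\|^2/2$. With $v=\sqrt n\,\Tr P=\|g\|^2/\sqrt n$, it follows that
\[
\log\omega\le C-\frac{\|T\|^2}{10}+\frac{\sqrt n\,(x-1)v}2+Cv-\frac{0.156\,v^2}M .
\]
Now use $\sqrt n\,(x-1)v\le(s+1)v-\eta^2\|g\|^2$, and maximize the remaining terms over $v$. This gives
\begin{equation}\label{e:edgeomega}
\omega\le C\exp\big(0.42Ms^2-\|T\|^2/10-\eta^2\|g\|^2/2\big).
\end{equation}

We turn to $F$. Let $H^\circ$ be the matrix $H$ with $Z$ replaced by $zI$. Its singular values are $(|z|^2+x_j)^{1/2}$, where the $x_j$ are the eigenvalues of $RR^*$, and $\|H-H^\circ\|_\op\le1$. So every singular value of $H$ is at least $|z|-1$. The function $\psi$ increases on $[\sqrt N,\infty)$, and $u-1-\log u\ge(u-1)^2/(2u)$ for $u\ge1$. Therefore
\[
\sum_j\psi(\sigma_j(H))\ge0.45M(s-C)_+^2 .
\]
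We use this bound with weight $0.98$, and the bound $\sum_j\psi(\sigma_j(H))\ge\Delta^2/4$ with weight $0.02$. This yields
\begin{equation}\label{e:edgeTheta}
\Theta(R)\le C\exp\big(-0.43Ms^2-\Delta(R)^2/200\big).
\end{equation}

Let $\tau\ge1$. On $\{\Delta\le\tau\}$, all $x_j$ lie in
\[
\mathcal I=\{u\ge0:|u-N+|z|^2|\le C\tau^2\sqrt n\}\subset[0,C\tau^2n\eta^2].
\]
In terms of the distinct eigenvalues of $RR^*$, Lebesgue measure on $\cR$ is a constant multiple of
\begin{equation}\label{e:jac}
(x_1-x_2)^4x_1x_2\,dx\quad(d=1),\qquad\prod_{1\le i<j\le8}|x_i-x_j|\prod_{j=1}^8x_j^{-1/2}\,dx\quad(d=2).
\end{equation}
We have $\int_{\mathcal I}u^{-1/2}\,du\le C\tau^2/\eta$, as one sees by treating separately the cases where $n\eta^2$ is larger or smaller than a large multiple of $\tau^2\sqrt n$. It follows that $\{\Delta\le\tau\}$ has volume at most $C\tau^Cn^{M^2+\eps M/2}\eta^{4d\eps}$.

By \eqref{e:y} and $\sqrt n\,\eta^2\ge1$, we have $\sigma_j(y_i/(\sqrt n\,\eta))\le\sigma_j(\tilde y_i/\eta)+C\eta\|g\|$. On $\{\Delta\le\tau\}$, Lemma~\ref{l:pf}(3) thus gives
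\[
|\Psi(R)|\le C\tau^C(n\eta^2)^{M^2}(1+\eta\|g\|)^C\prod_{i=1}^2\det\big(I+\eta^{-2}\tilde y_i^*\tilde y_i\big)^d .
\]
Note that $\tilde y_i/\eta=(\Lambda-\lambda_i)(\eta g)^{-1}$. We apply Lemma~\ref{l:algebra} with $\eta\gamma$ in place of $\gamma$, and sum over shells using \eqref{e:edgeTheta} and \eqref{e:stirling}. The total power of $\eta$ is $4d\eps+2M^2-2(2+2\beta)$, which equals $4$ for both values of $d$. Hence
\[
|F|\le C\eta^4e^{-0.43Ms^2}(1+\eta\|g\|+\|T\|)^C .
\]
Together with \eqref{e:edgeomega}, this gives $|\omega F|\le C\eta^4e^{-c\|T\|^2-c\|\eta g\|^2}$. The substitution $\gamma\mapsto\gamma/\eta$ in \eqref{e:formula} absorbs the factor $\eta^4$, and \eqref{e:chain} completes the proof. \qed

\subsection{Proof of Lemma~\ref{l:limit}}
Let $m=2k$, call $\{2a-1,2a\}$ the $a$-th \emph{pair}, and put $\eta_a=(1-|w_a|^2)^{1/2}$. Let $\Lambda_a$ be the $2d\times2d$ diagonal block of $\Lambda$ belonging to the $a$-th pair, and let $t_a=T_{2a-1,2a}$.

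There is a unique matrix $S$, block upper unitriangular with respect to the pairs, such that $S\Lambda S^{-1}=\bigoplus_a\Lambda_a$. Its blocks solve triangular Sylvester equations whose diagonal coefficients have modulus at least $c\sqrt n$. Hence
\begin{equation}\label{e:S}
\|S^{\pm1}-I\|\le Cn^{-1/2}(1+\|T\|)^C .
\end{equation}
By uniqueness of $L$, we have $L=(\bigoplus_aL_a)S$ with $L_a=\left(\begin{smallmatrix}I&t_a/\delta_a\\0&I\end{smallmatrix}\right)$. Therefore
\[
g=S^T\Big(\bigoplus_ag_a\Big)S,\qquad g_a=L_a^T(\gamma_{2a-1}J\oplus\gamma_{2a}J)L_a .
\]

We first compute the limit of $F$. This uses the following lemma, proved in Section~\ref{s:aux}.

\begin{lemma}\label{l:wishart}
Let $R_a$ be a $4d\times4d$ diagonal block of the Gaussian matrix $R\in\cR$, and fix $\tau>0$. Then
\begin{multline*}
\E\Big[\det(|z_a|^2+R_aR_a^*)^{N/2}\,;\ \big\|R_aR_a^*-(N-|z_a|^2)I\big\|\le\tau\sqrt n\Big]\\
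=(\nu_d(\tau)+o(1))\,(N!)^{2d}e^{2d|z_a|^2}n^{4\beta-2d(d-1)}\eta_a^{4d\eps}.
\end{multline*}
As $\tau\to\infty$, $\nu_d(\tau)$ tends to $\nu_d$, where $\nu_1=1/6$ and $\nu_2=1/34560$.
\end{lemma}

\begin{lemma}\label{l:Flimit}
Let $T$ and $\gamma$ depend on $n$. Suppose that $T\to T^\infty$ and that each $g_a$ converges to an invertible matrix $g_a^\infty$. Put $\hat y_a=\left(\begin{smallmatrix}0&t_a^\infty\\0&0\end{smallmatrix}\right)(g_a^\infty)^{-1}$. Then
\begin{align*}
\omega&\to\exp\Big(-\|T^\infty\|^2-\frac12\sum_a\eta_a^2\|g_a^\infty\|^2\Big),\\
F&\to\prod_a\nu_d\,\eta_a^{4d\eps}\,|\det g_a^\infty|^{2d+2/d}\det(\eta_a^2+\hat y_a\hat y_a^*)^{2d}.
\end{align*}
\end{lemma}

\begin{proof}
The first limit follows from \eqref{e:omega} and \eqref{e:S}, since $\Lambda/\sqrt n\to\bigoplus_aw_aI$.

For the second, divide $R$ into $4d\times4d$ blocks according to the pairs. Denote the diagonal blocks by $R_a$ and the others by $R^{ab}$. Let $\cK_\tau$ be the set where
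\[
\|R^{ab}\|\le\tau\quad(a\ne b),\qquad\big\|R_aR_a^*-(N-|z_a|^2)I\big\|\le\tau\sqrt n\quad(\text{all }a).
\]
The upper blocks of $HH^*$ are $ZZ^*+RR^*$ and $RZ-ZR$. Since different pairs are at distance at least $c\sqrt n$, it follows that $\{\Delta\le\tau\}\subset\cK_{C\tau}$ for fixed $\tau\ge1$ and large $n$. By \eqref{e:Fbound}, it suffices to restrict the expectation in \eqref{e:F} to $\cK_\tau$, let $n\to\infty$, and then let $\tau\to\infty$. All error terms below are uniform on $\cK_\tau$.

\emph{Step 1: the factor $\Psi$.}
Put $\Gamma=S^{-T}\hat q$, so that $\Gamma\to I$. By \eqref{e:y},
\[
y_i=\Gamma^Ty_i'\,\Gamma,\qquad y_i'=\sqrt n\bigoplus_b(\Lambda_b-\lambda_i)g_b^{-1}+O(1).
\]
Apply the congruences by $\Gamma^{-1}$ and $\bar\Gamma^{-1}$ to the two halves of the matrix in \eqref{e:pf}. This replaces $y_i$ by $y_i'$, replaces the identity in the off-diagonal blocks by $I+o(1)$, and multiplies the Pfaffian by $1+o(1)$.

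The resulting matrix has $4M^2$ rows. Each row is associated with an index $i$ and a pair $b$, and there are $8\beta$ rows for each $(i,b)$. Let $a$ be the pair containing $i$. Call the row \emph{near} if $b=a$ and \emph{far} otherwise. Divide each near row by $n^{1/4}$ and each far row by $n^{1/4}|z_a-z_b|^{1/2}$, and do the same to the columns. This divides the Pfaffian by $n^{M^2}\prod_{a<b}|z_a-z_b|^{16\beta}$.

After this scaling the matrix is bounded, and it is block diagonal up to $o(1)$. Indeed, every entry containing $R$ in a far row or column tends to zero. The far rows for $(i,b)$ form a block built from a unimodular multiple of $(g_b^\infty)^{-1}$, with Pfaffian $|\det g_b^\infty|^{-2d}$. The near rows of the pair $a$ form a block with Pfaffian $\cP(R_a/\sqrt n;\hat y_a,\hat y_a)$. The sign produced by reordering the rows is the same for all $R$ and $y$, so it is fixed by the normalization of $\cP$ at $R=0$. Since $R_aR_a^*/n\to\eta_a^2I$, Lemma~\ref{l:pf}(2) gives
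\begin{equation}\label{e:Psi}
\frac{\Psi(R)}{n^{M^2}\prod_{a<b}|z_a-z_b|^{16\beta}}\to\prod_a|\det g_a^\infty|^{-4d(k-1)}\det(\eta_a^2+\hat y_a\hat y_a^*)^{2d}.
\end{equation}

\emph{Step 2: the factor $\Phi$.}
Put $R^\circ=\bigoplus_aR_a$ and $Z^\circ=\bigoplus_az_aI_{4d}$, and let $H^\circ$ be the corresponding matrix $H$. Write $R'=R-R^\circ$ and $Z'=Z-Z^\circ$, so that $Z'=o(1)$. The difference $E=H-H^\circ$ is bounded. Also $H^\circ H^{\circ*}=NI+O(\sqrt n)$, and hence $(H^\circ)^{-1}=H^{\circ*}/N+O(1/n)$. The matrices on the segment from $H^\circ$ to $H$ are therefore invertible. By continuity along this segment and Lemma~\ref{l:pf}(2),
\[
\Phi(R)=\prod_a\det(|z_a|^2+R_aR_a^*)^{N/2}\cdot\exp\Big(\frac N2\Tr\log\big(I+(H^\circ)^{-1}E\big)\Big).
\]

We expand the logarithm. The matrix $R'$ does not contribute to the linear term, because $H^\circ$ does not couple different pairs. The contribution of $Z'$ is $\Re\Tr(Z^{\circ*}Z')+o(1)=o(1)$, because $Z'$ has trace zero on each pair. The terms of order three and higher are $O(n^{-1/2})$.

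For the quadratic term, write $R_a/\sqrt N=\eta_aV_a+o(1)$, where $V_a$ is the unitary polar factor of $R_a$. Substitute $R^{ab}\mapsto V_aR^{ab}$, which preserves both the Gaussian measure and $\cK_\tau$. With $w=\bigoplus_aw_aI$ and $\eta=\bigoplus_a\eta_aI$, the quadratic term becomes
\[
-\tfrac14\Big(\Tr(\eta R')^2+\Tr(\eta R'^*)^2-2\Tr(\bar wR'wR'^*)\Big)+o(1).
\]
Adding the Gaussian exponent $-\|R'\|^2/2$, we obtain
\[
-\frac12\sum_{a<b}\Big((1-\bar w_aw_b)\|R^{ab}\|^2+(1-w_a\bar w_b)\|R^{ba}\|^2+2\eta_a\eta_b\Re\Tr(R^{ab}R^{ba})\Big)+o(1).
\]
In orthonormal real coordinates for $R^{ab}$ and $(R^{ba})^*$, each summand consists of $16\beta$ copies of the quadratic form with matrix
\[
\begin{pmatrix}1-\bar w_aw_b&\eta_a\eta_b\\\eta_a\eta_b&1-w_a\bar w_b\end{pmatrix}.
\]
This matrix has determinant $|w_a-w_b|^2$. Its real part is positive definite, because $1-\Re(\bar w_aw_b)-\eta_a\eta_b\ge|w_a-w_b|^2/2$. So as $\tau\to\infty$, the normalized integral over $R'$ tends to $\prod_{a<b}|w_a-w_b|^{-16\beta}$.

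\emph{Step 3: collecting the factors.}
The last product cancels the distances in \eqref{e:Psi}, leaving $n^{4\beta k(k-1)}$. The integrals over the $R_a$ are given by Lemma~\ref{l:wishart}. The factorials and exponentials cancel those in \eqref{e:F}, since $\sum_i|\lambda_i|^2=2\sum_a|z_a|^2+o(1)$. The total power of $n$ is
\[
M^2+4\beta k(k-1)+k\big(4\beta-2d(d-1)\big)=2M^2-(d-1)M,
\]
which is the power in $\cN$. Finally, $|\gamma_{2a-1}\gamma_{2a}|=|\det g_a|^{1/d}$, so $|\det g_a^\infty|$ appears with exponent
\[
\frac{2+2\beta(2k-1)}d-4d(k-1)=2d+\frac2d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:limit}]
Put $\hat t_a=t_a/\|t_a\|$. We have $t^TJt=p(t)J$, where $p(t)=t^2$ if $d=1$ and $p(t)=\det t$ if $d=2$. In \eqref{e:formula}, we replace $\gamma$ by the variables
\[
u_a=\gamma_{2a-1}\|t_a\|/\delta_a,\qquad v_a=\gamma_{2a}+\gamma_{2a-1}\,p(t_a)/\delta_a^2 .
\]
Then $d\gamma_{2a-1}\,d\gamma_{2a}=|\delta_a|^2\|t_a\|^{-2}\,du_a\,dv_a$, and
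\begin{equation}\label{e:ga}
g_a=\begin{pmatrix}u_a\delta_aJ/\|t_a\|&u_aJ\hat t_a\\u_a\hat t_a^{\,T}J&v_aJ\end{pmatrix}.
\end{equation}
By \eqref{e:S}, $\|g_a\|\le C(1+\|T\|)^C\|g\|$. So \eqref{e:product} implies, after decreasing $c$, that
\begin{equation}\label{e:majorant}
|\omega F|\le C\exp\Big(-c\|T\|^2-c\sum_a\|g_a\|^c\Big).
\end{equation}
If $\delta_a/\|t_a\|\to0$ while $u_a,v_a,\hat t_a$ stay fixed, then $g_a$ converges, and its limit satisfies
\[
|\det g_a^\infty|=|u_a|^{2d}|\det\hat t_a|^2,\qquad\|g_a^\infty\|^2=2|u_a|^2+d|v_a|^2 .
\]

The $\beta m(m-1)/2-\beta k$ entries of $T$ outside the blocks $t_a$ enter the limit in Lemma~\ref{l:Flimit} only through $e^{-\|T\|^2}$. Their integral, multiplied by $\lim K_{n,m}$, equals
\begin{equation}\label{e:prefactor}
\pi^{\beta m(m-1)-\beta k}c_M^2=\begin{cases}(16\pi^5)^{-k},&d=1,\\\pi^{-8k},&d=2.\end{cases}
\end{equation}
It remains to integrate over $(t_a,u_a,v_a)$ for each pair.

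\emph{The case $d=1$.}
Write $t_a=|\delta_a|^{s_a}e^{\iu\varphi_a}$ with $s_a\in\R$. Then $|t_a|^{-2}\,dt_a=\log(1/|\delta_a|)\,ds_a\,d\varphi_a$, which together with $|\delta_a|^2$ produces the factor $h_0(|\delta_a|)$. We may assume that $|\delta_a|\le1/e$. Then $|t_a|\ge e^{|s_a|}$ if $s_a<0$, and $\|g_a\|\ge|u_a|e^{s_a-1}$ if $s_a>1$. We also have $\|g_a\|\ge\max\{|u_a|,|v_a|\}$. So in the new variables, \eqref{e:majorant} gives an integrable majorant that does not depend on $n$.

The same bound shows that $\omega F\to0$ almost everywhere on the set where some $s_a\notin[0,1]$. If all $s_a\in(0,1)$, then $t_a\to0$ and $\delta_a/t_a\to0$, so Lemma~\ref{l:Flimit} applies with $\hat y_a=0$. By dominated convergence, each pair contributes
\[
2\pi\iint\frac{\eta_a^{12}}6\,|u|^8e^{-\eta_a^2|u|^2-\eta_a^2|v|^2/2}\,du\,dv=16\pi^3 .
\]
With \eqref{e:prefactor}, this gives the limit $\pi^{-2k}$.

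\emph{The case $d=2$.}
Now $\|t\|^{-2}$ is locally integrable on $\C^{2\times2}$, so \eqref{e:majorant} allows us to pass to the limit with $T,u,v$ fixed. By \eqref{e:ga}, the matrix $\hat y_a$ has a single nonzero $2\times2$ block, equal to $\|t_a\|J^{-1}/u_a$. Hence
\[
\det(\eta_a^2+\hat y_a\hat y_a^*)=\eta_a^4\big(\eta_a^2+\|t_a\|^2/|u_a|^2\big)^2 .
\]
After the factor $|\delta_a|^2$ is removed, each pair contributes
\[
\nu_2\,\eta_a^8\iiint\frac{|\det\hat t\,|^{10}}{\|t\|^2}\,|u|^4\big(\eta_a^2|u|^2+\|t\|^2\big)^8e^{-\|t\|^2-\eta_a^2|u|^2-\eta_a^2|v|^2}\,dt\,du\,dv .
\]
For a standard complex Gaussian $2\times2$ matrix $t$, we have $\E|\det t|^{10}=5!\,6!$ and $\E\|t\|^{20}=13!/3!$. So the average of $|\det\hat t\,|^{10}$ over the unit sphere is $3!\,5!\,6!/13!$. With $x=\eta_a^2|u|^2$ and $y=\|t\|^2$, the contribution equals
\[
\nu_2\,\pi^2\cdot\frac{\pi^4}{3!}\cdot\frac{3!\,5!\,6!}{13!}\int_0^\infty\!\!\int_0^\infty x^2y^2(x+y)^8e^{-x-y}\,dx\,dy=\nu_2\,\pi^6\,\frac{5!\,6!}{30}=\frac{\pi^6}{12}.
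\]
With \eqref{e:prefactor}, this shows that $\rho_{2k}/\prod_a|\delta_a|^2\to(12\pi^2)^{-k}$, as claimed.
\end{proof}

\section{Proofs of Auxiliary Lemmas}\label{s:aux}

\begin{proof}[Proof of Lemma~\ref{l:pf}]
Multiply both block rows of the matrix in \eqref{e:pf} by $K^{-1}\otimes I_\ell$. Since $K^{-1}R^TK^T=-\eps R^*$ and $\overline{\bY}=\eps\bY^*$, the result is
\[
\begin{pmatrix}\bY&\iu R\otimes I_\ell\\\eps\iu R^*\otimes I_\ell&\eps\bY^*\end{pmatrix}.
\]
Multiplying the second block row by $\eps\iu$ and the second block column by $-\iu$ gives the matrix $\mathbb M$ in part (1). None of these operations changes the determinant. Multiplicativity follows, because the two sides are polynomials that have the same square and agree at $R=0$.

For (2), singular value decompositions of $R_a$ and $Y^{(a)}$ show that the two sides have the same square. If the $Y^{(a)}$ are invertible, neither side vanishes on the segment from $0$ to $R$, so the signs agree. The general case follows by continuity.

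For (3), we use Fischer's inequality: the determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks \cite[Section 7.8]{HJ}. For each $i$, the matrix $\mathbb M\mathbb M^*$ has $4d$ diagonal blocks of the form $Y_iY_i^*+pI$ or $Y_i^*Y_i+pI$, with $0\le p\le\|R\|^2$. Since $|\cP|^4=\det\mathbb M\mathbb M^*$, the claim follows.

For (4), introduce Grassmann variables $\xi_{ax},\phi_{ax}$ with $a\le2M$ and $x\le\ell$. The product $\prod_i|\det(Y_i-X')|^{2d}$ equals $\cP(0;Y_1-X',\dots,Y_m-X')$, and we write this Pfaffian as a Berezin integral. The part of the exponent that depends on $X'$ is
\[
-\frac12\sum_{x,y}\big(X'_{xy}A_{xy}+\overline{X'_{xy}}B_{xy}\big),\qquad A_{xy}=\sum_{a,b}K_{ab}\xi_{ax}\xi_{by},\quad B_{xy}=\sum_{e,f}K_{ef}\phi_{ex}\phi_{fy}.
\]
We have $A^T=\eps A$, $B^T=\eps B$ and $\E X'_{xy}\overline{X'_{x'y'}}=\delta_{xx'}\delta_{yy'}+\eps\delta_{xy'}\delta_{yx'}$. With $s_{ae}=\sum_x\xi_{ax}\phi_{ex}$, the average over $X'$ therefore gives
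\[
\exp\Big(\frac12\sum_{x,y}A_{xy}B_{xy}\Big)=\exp\Big(-\frac12\sum K_{ab}K_{ef}s_{ae}s_{bf}\Big)=\E_R\exp\Big(\iu\sum_{a,e}(KR)_{ae}s_{ae}\Big).
\]
The last step holds because $KR$ has the law of $R$ and $\E_R[R_{ae}R_{bf}]=K_{ab}K_{ef}$. Performing the Berezin integral gives $\E_R\,\cP(R;Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:formula}]
Consider flags $\mathcal V_1\subset\dots\subset\mathcal V_m\subset\C^n$ with $\dim\mathcal V_i=di$. Call a flag nondegenerate if the bilinear form $J_n$ is nondegenerate on every $\mathcal V_i$. Almost surely, the eigenspaces of $G_n$ are mutually orthogonal for this form and span $\C^n$. Hence ordered $m$-tuples of distinct eigenvalues correspond bijectively to nondegenerate $G_n$-invariant flags. We count these flags with the Kac--Rice formula.

\emph{Step 1: the equations.}
Given a nondegenerate flag, choose a unitary $U$ whose first $di$ columns span $\mathcal V_i$ for each $i$. Write
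\[
Q=U^TJ_nU=\begin{pmatrix}q&r\\\eps r^T&s\end{pmatrix},\qquad q\in\cS_M .
\]
Block elimination gives $q=n^{-1/2}L^T(\bigoplus_i\gamma_iJ)L$, for a unique $\gamma$ and a unique block upper unitriangular $L$. Moreover, $Q=\mathbf L^T\hat Q\mathbf L$, where
\[
\mathbf L=\begin{pmatrix}L&Lq^{-1}r\\0&I\end{pmatrix},\qquad\hat Q=\Big(\bigoplus_in^{-1/2}\gamma_iJ\Big)\oplus s',\qquad s'=s-\eps r^Tq^{-1}r .
\]
The map $X\mapsto\hat X=\mathbf L^{-T}U^TXU\mathbf L^{-1}$ preserves Lebesgue measure on $\cS_n$. The flag is invariant exactly when the off-diagonal blocks of $\hat X$ vanish. In that case $\hat X=(\bigoplus_in^{-1/2}\lambda_i\gamma_iJ)\oplus X''$, where the $\lambda_i$ are the corresponding eigenvalues. With $\Lambda=L^{-1}DL$, this means that
\[
U^TXU=\begin{pmatrix}q\Lambda&\Lambda^Tr\\\eps r^T\Lambda&X'\end{pmatrix},\qquad X'=X''+\eps r^T\Lambda q^{-1}r .
\]
Since $Q$ is unitary, the first block column has norm $\|\Lambda\|$. So the density of $X$ at such a point is
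\begin{equation}\label{e:density}
c_M\pi^{-M(n-M)}e^{-\|\Lambda\|^2+\|q\Lambda\|^2/2}\cdot c_{n-M}e^{-\|X'\|^2/2}.
\end{equation}
Lebesgue measure on the diagonal blocks of $\hat X$ is $\prod_i(|\gamma_i|^2/n)\,d\lambda\,dX'$.

\emph{Step 2: the Jacobian.}
Move an invariant flag by an infinitesimal strictly block lower triangular matrix $\xi$, written in the basis $U\mathbf L^{-1}$, and orthogonalize the basis again with respect to $J_n$. For $1\le i<j\le m+1$, the $(j,i)$ block of $\hat X$ changes by $(\hat X_{jj}-\lambda_i\hat Q_{jj})\xi_{ji}$. The coordinates $\xi$ differ from orthonormal tangent coordinates by the adjoint action of $\mathbf L$, which is unipotent. The real Jacobian is therefore
\begin{equation}\label{e:jacobian}
\prod_{i<j\le m}\big|n^{-1/2}\gamma_j(\lambda_j-\lambda_i)\big|^{2\beta}\prod_{i=1}^m|\det(X'-Y_i)|^{2d},
\end{equation}
where $Y_i=\lambda_is+\eps r^T(\Lambda-\lambda_i)q^{-1}r$.

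We are free to rotate the last $n-M$ columns of $U$. Since $rr^*=I-qq^*$, we may arrange that $r=(\hat q,0)$. Unitarity of $Q$ then forces $s=(-\eps q^*)\oplus s_1$, with $s_1\in\cS_N$ unitary. A further unitary congruence makes $s_1=J_N$. Thus $Y_i=\eps y_i\oplus\lambda_iJ_N$. The sign $\eps$ can be dropped, because multiplying the first $M$ rows and columns by $\iu$ preserves the law of $X'$ and the modulus of the determinant. By Lemma~\ref{l:pf}, the Gaussian average over $X'$ of the last product in \eqref{e:jacobian} is $\E_R[\Phi\Psi]$.

\emph{Step 3: integration over the flags.}
The flag manifold is an iterated bundle of Grassmannians, and its volume is
\[
\pi^{M(n-M)+\beta m(m-1)/2}\Big/\prod_{l=1}^M(n-l)!\,.
\]
The integrand depends on the flag only through $q$, and we may take $U$ to be Haar distributed. Then $q$ is a corner of a matrix from the circular orthogonal ensemble if $d=1$, and (after multiplication by $J_M^{-1}$) from the circular symplectic ensemble if $d=2$. Its density on $\{q\in\cS_M:\|q\|_\op<1\}$ is proportional to $\det(I-qq^*)^{(n-2M-\eps)/2}$; see \cite{FM} and \cite[Section 3.8]{F10}. Hence $g=\sqrt n\,q$ has density $c_{M,n}\det(I-qq^*)^{(N-\eps)/2}$, and $c_{M,n}\to c_M$ by dominated convergence.

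Two triangular changes of variables, the second given by \eqref{e:L}, yield
\[
dg=\prod_i|\gamma_i|^{2\beta(m-i)}\,d\gamma\,dL,\qquad dT=\prod_{i<j}|\lambda_i-\lambda_j|^{2\beta}\,dL .
\]
We multiply \eqref{e:density}, \eqref{e:jacobian} and these volume factors, and use $\|\Lambda\|^2=d\sum_i|\lambda_i|^2+\|T\|^2$. This gives \eqref{e:formula} with
\[
K_{n,m}=\pi^{\beta m(m-1)/2}\,c_M\,c_{M,n}\,\frac{n^{-m-\beta m(m-1)/2}\,\cN}{\prod_{l=1}^M(n-l)!}.
\]
The last fraction tends to $1$, since $(n-l)!\sim N!\,n^{2M-l}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:volume}]
Let $c_0>0$ be small. If $\tau\ge c_0\sqrt n$, the set lies in a ball of radius $C\tau$, and the product over $i<j$ is at least $c\tau^{-C}$. The claim is then immediate.

Suppose that $\tau\le c_0\sqrt n$ and $\Delta(R)\le\tau$. Then $\|HH^*-NI\|\le C\tau\sqrt n$. With $D_0=(NI-ZZ^*)^{1/2}$, this gives
\[
\|RR^*-D_0^2\|\le C\tau\sqrt n,\qquad\|ZR-RZ\|\le C\tau\sqrt n .
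\]
The diagonal matrix $D_0$ belongs to $\cR$, commutes with $Z$, and has entries between $c\sqrt n$ and $\sqrt n$. Take the polar decomposition $D_0^{-1}R=PV$, with $P$ positive and $V\in\cG$. The first bound gives $\|P-I\|\le C\tau/\sqrt n\le1/2$. Since $\|Z\|_\op\le\sqrt n$, the second then gives $V\in\mathcal B_{C\tau}$, where
\[
\mathcal B_\tau=\{V\in\cG:\|ZV-VZ\|\le\tau\}.
\]
Near $\cG$, Lebesgue measure is comparable to the product of Lebesgue measure in $P$ and Haar measure in $V$. So the volume to be estimated is at most
\[
Cn^{2M^2}(\tau/\sqrt n)^{4M^2-\dim\cG}\operatorname{Haar}(\mathcal B_{C\tau})\le C\tau^Cn^{M^2+\eps M/2}\operatorname{Haar}(\mathcal B_{C\tau}).
\]

Choose a neighborhood $\mathcal U$ of the identity in $\cG$ such that $\mathcal U^{-1}\mathcal U$ is relatively compact in a chart whose coordinates include the $4\beta$ real parameters of each block $V_{ij}$ with $i<j$. Cover $\cG$ by finitely many left translates of $\mathcal U$. Unitary invariance of the norm gives $\mathcal B_\tau^{-1}\mathcal B_\tau\subset\mathcal B_{2\tau}$. If one of the translates contains a point $V_0\in\mathcal B_\tau$, then multiplication by $V_0^{-1}$ maps its intersection with $\mathcal B_\tau$ into $\mathcal B_{2\tau}\cap\mathcal U^{-1}\mathcal U$. On the latter set, $\|V_{ij}\|\le C\tau/(1+|\lambda_i-\lambda_j|)$. Therefore
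\[
\operatorname{Haar}(\mathcal B_\tau)\le C\tau^C\prod_{i<j}(1+|\lambda_i-\lambda_j|)^{-4\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:algebra}]
We write $\Pi$ for any quantity of the form $C(1+\|g\|+\|T\|)^C$. Put
\[
A_i=\det\big(g^*g+(\Lambda-\lambda_i)^*(\Lambda-\lambda_i)\big)=|\det g|^2\det(I+\tilde y_i^*\tilde y_i).
\]
It suffices to prove that
\begin{equation}\label{e:Ai}
\prod_iA_i\le\Pi\,|\det g|^2\prod_{i<j}(1+|\lambda_i-\lambda_j|)^{4d}.
\end{equation}
Indeed, since $|\det g|=\prod_i|\gamma_i|^d$, the bound \eqref{e:Ai} leaves each $|\gamma_i|$ with exponent $2+2\beta(m-1)-2\beta m+2\beta=2$, and $\prod_i|\gamma_i|^2\le\Pi$.

Suppose first that $\|\Lambda-\lambda_i\|\le\Pi$ for all $i$. Subtracting a scalar, we may assume that $\|\Lambda\|\le\Pi$. The polynomial $f(x)=\prod_i(x-\lambda_i)$ satisfies $f(\Lambda)=0$, because $\Lambda$ is diagonalizable. For any $M\times M$ matrix $B$, the relation $g\Lambda=\Lambda^Tg$ gives
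\[
(\Lambda+Bg)^p-\Lambda^p=\Big(\sum_{j=0}^{p-1}(\Lambda+Bg)^jB(\Lambda^T)^{p-1-j}\Big)g .
\]
So $f(\Lambda+Bg)=Eg$ for a matrix $E$ with $\|E\|\le\Pi$ whenever $\|B\|\le1$. Put $f_i(B)=\det(\Lambda-\lambda_i+Bg)$. Taking determinants, we get
\[
\sup_{\|B\|\le1}\prod_i|f_i(B)|\le\Pi\,|\det g| .
\]
By the Cauchy--Binet formula, $f_i$ is a linear combination of the minors of $B$, including the empty minor. Its coefficients are, up to sign, the maximal minors of the $2M\times M$ matrix $\binom{\Lambda-\lambda_i}{g}$, and their squared moduli sum to $A_i$. The minors of $B$ are linearly independent polynomials, so $A_i^{1/2}\le C\sup_{\|B\|\le1}|f_i(B)|$. For polynomials of bounded degree in a fixed number of variables, compactness gives $\prod_i\sup|f_i|\le C\sup|\prod_if_i|$. Hence $\prod_iA_i\le\Pi\,|\det g|^2$.

In general, join $i$ and $j$ when $|\lambda_i-\lambda_j|\le1$, and let $\mathcal J$ range over the connected components. On the boundary of the $1/2$-neighborhood of $\{\lambda_j:j\in\mathcal J\}$, the resolvent of the triangular matrix $\Lambda$ has norm at most $\Pi$. By contour integration, the spectral projection $P_{\mathcal J}$ satisfies $\|P_{\mathcal J}\|\le\Pi$ and $\|(\Lambda-\lambda_j)P_{\mathcal J}\|\le\Pi$ for $j\in\mathcal J$.

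Let the columns of $S$ consist of orthonormal bases of the ranges of the $P_{\mathcal J}$. Then $\|S^{\pm1}\|\le\Pi$ and $|\det S|\le1$. Eigenspaces of $\Lambda$ for different eigenvalues are orthogonal for the form $g$. Hence $S^{-1}\Lambda S=\bigoplus\Lambda_{\mathcal J}$ and $S^TgS=\bigoplus g_{\mathcal J}$, with $g_{\mathcal J}\Lambda_{\mathcal J}=\Lambda_{\mathcal J}^Tg_{\mathcal J}$. It follows that $A_i\le\Pi\prod_{\mathcal J}A_{i,\mathcal J}$, where $A_{i,\mathcal J}$ is defined like $A_i$ from $(g_{\mathcal J},\Lambda_{\mathcal J})$. The first case, and a direct bound on the entries, give
\[
\prod_{i\in\mathcal J}A_{i,\mathcal J}\le\Pi\,|\det g_{\mathcal J}|^2,\qquad A_{i,\mathcal J}\le\Pi\prod_{j\in\mathcal J}(1+|\lambda_i-\lambda_j|)^{2d}\quad(i\notin\mathcal J).
\]
Since $\prod_{\mathcal J}|\det g_{\mathcal J}|\le|\det g|$, this proves \eqref{e:Ai}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wishart}]
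We drop the index $a$ and write $RR^*=(N-|z|^2)I+\sqrt N\,\Xi$. On the event in the statement, $\Xi$ is bounded, so the expansions below are uniform.

If $d=1$, the two distinct eigenvalues of $RR^*$ have density $(x_1-x_2)^4x_1x_2e^{-x_1-x_2}/72$; compare \eqref{e:jac}. Put $x_j=N-|z|^2+\sqrt N\,\xi_j$. Then $x_j\sim n\eta^2$, and Stirling's formula gives
\[
(|z|^2+x_j)^Ne^{-x_j}\,dx_j\sim N!\,e^{|z|^2}\,\frac{e^{-\xi_j^2/2}}{\sqrt{2\pi}}\,d\xi_j .
\]
This yields the stated powers of $n$ and $\eta$. For independent standard normal variables, $\E(\xi_1-\xi_2)^4=12$, so $\nu_1=12/72=1/6$.

If $d=2$, then $V=RR^T$ is an $8\times8$ real Wishart matrix, with density
\[
\frac{(\det V)^{-1/2}e^{-\Tr V/2}}{2^{32}\,\pi^{14}\prod_{j=1}^8\Gamma(j/2)},\qquad\prod_{j=1}^8\Gamma(j/2)=\frac{135\pi^2}{16}.
\]
We have $(\det V)^{-1/2}\sim(n\eta^2)^{-4}$, $dV=N^{18}\,d\Xi$, and
\[
\det(|z|^2+V)^{N/2}e^{-\Tr V/2}\sim\frac{(N!)^4}{(2\pi n)^2}\,e^{4|z|^2}e^{-\Tr\Xi^2/4}.
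\]
This yields the factor $n^{12}\eta^{-8}$. The integral of $e^{-\Tr\Xi^2/4}$ over real symmetric $8\times8$ matrices is $2^{22}\pi^{18}$. Therefore
\[
\nu_2=\frac{16\cdot2^{22}\pi^{18}}{4\pi^2\cdot2^{32}\cdot135\pi^{16}}=\frac1{34560}.\qedhere
\]
\end{proof}

\end{document}
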